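\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Distribution estimates in extrapolation]{Rubio de Francia's extrapolation: distribution estimates from the unweighted maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(f,g)$ be a pair of functions satisfying a weak type $(p_0,p_0)$ inequality for all weights in $A_{p_0}$. Carro, Soria and Torres showed that the distribution function of $g$, for an arbitrary weight, is controlled by that of $Mf$ plus an integral term. We give a short proof which quotes no result from the theory of weights. The test weight is built from a geometric series, and the series is estimated pointwise using the unweighted $L^r$ bound for $M$. H\"older's inequality then extends the estimate to all exponents $s>1$, with no appeal to the extrapolation theorem.
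\end{abstract}

\maketitle

\section{Introduction}

The extrapolation theorem of Rubio de Francia \cite{R} says that an inequality valid in $L^{p_0}(w)$ for all Muckenhoupt weights $w\in A_{p_0}$ remains valid in $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$. Its proof has been simplified several times (see \cite{GC,CMP,D}, and \cite{C} for a survey), and it is now usually stated for a pair of functions $f,g\ge0$. In the weak type version one assumes that
\begin{equation}\label{hyp}
\sup_{y>0}\,y\,w(\{g>y\})^{1/p_0}\le\varphi(\Vert w\Vert_{A_{p_0}})\,\Vert f\Vert_{L^{p_0}(w)},\qquad w\in A_{p_0},
\end{equation}
where $\varphi$ is bounded on bounded sets.

Carro, Soria and Torres \cite{CST} found that, when $p_0>1$, this hypothesis controls the level sets of $g$ for a completely arbitrary weight $u$. In the notation fixed below,
\begin{equation}\label{goal}
\lambda_g^u(y)\lesssim\lambda^u_{Mf}(y)+\frac1{y^s}\int_{\mathbb R^n}f^s\,M_\mu(u\chi_{\{g>y\}})\,dx,\qquad 0<\mu<1.
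\end{equation}
Their main theorem \cite[Theorem 2.1]{CST} is the range $1<s\le p_0$. They prove it by testing \eqref{hyp} with $(Mf)^{s-p_0}M_\mu(u\chi_{\{g>y\}})$. That this function belongs to $A_{p_0}$ comes from the Coifman--Rochberg theorem \cite{CR}, which is usually derived from the weak type $(1,1)$ of $M$ and Kolmogorov's inequality. They reach $s>p_0$ in \cite[Corollary 3.2]{CST} by first proving the extrapolation theorem. This requires, in addition, Muckenhoupt's weighted maximal theorem and the openness of the $A_p$ classes.

The purpose of this note is to prove \eqref{goal}, for all $s>1$, from the unweighted maximal theorem alone. The idea is that $M$ is bounded for the norm $h\mapsto M_\mu h(x)$, uniformly in $x$. Rubio de Francia's iteration can therefore be run in all these norms at once, and it yields a weight with pointwise bounds.

The size of the simplification depends on the range. For $s>p_0$, the whole passage through the extrapolation theorem is replaced by two applications of H\"older's inequality. For $s\le p_0$ the gain is only in the prerequisites. A reader who takes the Coifman--Rochberg theorem for granted will find the proof in \cite{CST} shorter than ours, and we have not found one that improves on it under that convention.

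The ingredients have the following sources. Removing $\{Mf>y\}$ and testing with a product of two weights is the strategy of \cite{CST}, which is the closest earlier work. The geometric series is Rubio de Francia's algorithm, and the check that the product lies in $A_{p_0}$ is the easy half of Jones's factorization theorem (see \cite{C} for both). Inequality \eqref{comp} below is known: see \cite{CP} for compositions of maximal operators and \cite{BG} for $M$ on local Morrey spaces. We prove it by the usual separation of small and large cubes, which also appears in the proof of the Coifman--Rochberg theorem. Following a pointwise H\"older inequality by an unweighted maximal bound, as we do in Section~\ref{S:appl}, is a familiar device in two-weight theory \cite{P}.

All functions are nonnegative and measurable, and $0\cdot\infty=0$. Cubes are open, with sides parallel to the axes, and $3Q$ is the concentric triple of $Q$. We write $h_Q=|Q|^{-1}\int_Qh$ and, as in \cite{CST},
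$$
Mh(x)=\sup_{Q\ni x}h_Q,\qquad M_\mu h=\big(M(h^{1/\mu})\big)^\mu,\qquad\lambda_g^u(y)=\int_{\{g>y\}}u\,dx.
$$
We allow any $\mu>0$. By Jensen's inequality, $M_\mu h$ decreases as $\mu$ increases. The Muckenhoupt constants are
$$
\Vert w\Vert_{A_p}=\sup_Q\,w_Q\,\big((w^{-1/(p-1)})_Q\big)^{p-1}\quad(p>1),\qquad\Vert w\Vert_{A_1}=\Vert Mw/w\Vert_\infty.
$$
Except in the final corollary, the only results we quote are the following \cite[Chapter I]{S}:
\begin{equation}\label{HL}
h\le Mh\ \text{ a.e.},\qquad\Vert Mh\Vert_{L^r}\le B_r\Vert h\Vert_{L^r}\quad(1<r<\infty),
\end{equation}
where $B_r$ depends only on $n$ and $r$. Constants implicit in $\lesssim$ depend only on $n$, $\varphi$ and the exponents.

\section{Main estimates for distribution functions}

\subsection{Classical case}

We begin with the pointwise form of the iteration.

\begin{lemma}\label{iter}
Let $0<\nu<1$, $K=3^n(B_{1/\nu}+1)$ and
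$$
Rh=\sum_{k=0}^\infty\frac{M^{k+1}h}{(2K)^k},
$$
where $M^k$ is the $k$-th iterate of $M$. Then $h\le Rh$ almost everywhere, and at every point
$$
Rh\le2M_\nu h,\qquad M(Rh)\le2K\,Rh.
$$
\end{lemma}

\begin{proof}
Let $x\in Q$. A cube $P$ which meets $Q$ satisfies $P\subset3Q$ or $Q\subset3P$. In the second case $h_P\le3^nh_{3P}\le3^nM_\nu h(x)$. Hence
$$
Mh\le M(h\chi_{3Q})+3^nM_\nu h(x)\quad\text{on }Q.
$$
Take the norm in $L^{1/\nu}(Q,dx/|Q|)$. By \eqref{HL}, the first term on the right contributes at most $3^{n\nu}B_{1/\nu}M_\nu h(x)$. The supremum over $Q\ni x$ gives
\begin{equation}\label{comp}
M_\nu(Mh)\le K\,M_\nu h.
\end{equation}
Thus $M^{k+1}h\le M_\nu(M^kh)\le K^kM_\nu h$, and summing we get $Rh\le2M_\nu h$. Finally, $h\le Mh\le Rh$ a.e., and $M(Rh)\le\sum_{k\ge0}(2K)^{-k}M^{k+2}h\le2K\,Rh$.
\end{proof}

The next result is \cite[Theorem 2.1]{CST}.

\begin{theorem}\label{main}
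Suppose that $f$ and $g$ satisfy \eqref{hyp} with $1<p_0<\infty$, and let $0\le\alpha<p_0-1$ and $0<\mu<1$. There is a constant $C=C(n,p_0,\alpha,\mu,\varphi)$ such that, for all locally integrable $u\ge0$ and all $y>0$,
$$
\lambda_g^u(y)\le\lambda^u_{Mf}(y)+\frac C{y^{p_0-\alpha}}\int_{\mathbb R^n}f^{p_0-\alpha}\,M_\mu(u\chi_{\{g>y\}})\,dx.
$$
\end{theorem}

\begin{proof}
Write $p=p_0$. Dividing $f$ and $g$ by $y$, we may take $y=1$. With $v=u\chi_{\{g>1\}}$ and $F=\{g>1,\ Mf\le1\}$, we have to show that
$$
u(F)\le C\,I,\qquad\text{where }I=\int_{\mathbb R^n}f^{p-\alpha}M_\mu v\,dx.
$$
Let $\beta=\alpha/(p-1)$, apply Lemma~\ref{iter} with $\nu=\max(\mu,\beta)<1$, and put
$$
a=Rv,\qquad b=R(f^\beta),\qquad w=a\,b^{1-p}
$$
(here $f^0=1$). Then, almost everywhere,
\begin{equation}\label{bounds}
v\le a\le2M_\mu v,\qquad f^\beta\le b,\qquad b\le2\ \text{ on }F.
\end{equation}
The last bound holds because $\beta\le\nu$, so that $M(f^{\beta/\nu})\le1$ wherever $Mf\le1$, by Jensen's inequality.

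We may assume that $u(F)>0$ and $I<\infty$. Then $f$ is not a.e.\ zero, by \eqref{hyp} with the weight $1$. So \eqref{bounds} shows that each of $a$ and $b$ is finite somewhere and is not a.e.\ zero. Since $Ma\le2Ka$ and $Mb\le2Kb$, for every cube $Q$ the averages $a_Q$ and $b_Q$ are positive and finite, and $a\ge a_Q/(2K)$ and $b\ge b_Q/(2K)$ on $Q$. Therefore
$$
w_Q\,\big((w^{-1/(p-1)})_Q\big)^{p-1}\le a_Q\Big(\frac{2K}{b_Q}\Big)^{p-1}\cdot\frac{2K}{a_Q}\,b_Q^{\,p-1}=(2K)^p.
$$
Hence \eqref{hyp} applies to $w$, with constant at most $\Phi=\sup_{1\le t\le(2K)^p}\varphi(t)$. By \eqref{bounds}, we have $u\le2^{p-1}w$ a.e.\ on $F$, and $f^pw\le2f^{p-\alpha}M_\mu v$ a.e. Consequently,
$$
u(F)\le2^{p-1}w(\{g>1\})\le2^{p-1}\Phi^p\int_{\mathbb R^n}f^pw\,dx\le(2\Phi)^p\,I.\qedhere
$$
\end{proof}

\subsection{Endpoint case}

The same construction gives the endpoint $s=1$, which is \cite[Theorem 2.2]{CST}.

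\begin{theorem}
Suppose that $f$ and $g$ satisfy \eqref{hyp} with $1\le p_0<\infty$, and let $0<\mu,\delta<1$. For all locally integrable $u\ge0$ and all $y>0$,
$$
\lambda_g^u(y)\lesssim\lambda^u_{M_\delta f}(y)+\frac1y\int_{\mathbb R^n}f\,M_\mu(u\chi_{\{g>y\}})\,dx.
$$
If $p_0=1$, the first term on the right can be omitted.
\end{theorem}

\begin{proof}
If $p_0>1$, repeat the previous proof with $\alpha=p_0-1$, $\beta=1$, $\nu=\max(\mu,\delta)$ and $F=\{g>1,\ M_\delta f\le1\}$. Only the last bound in \eqref{bounds} needs a new justification, and it follows from $Rf\le2M_\nu f\le2M_\delta f$.

If $p_0=1$, take $y=1$, $\nu=\mu$ and $w=Rv$, with $v$ as before. We may again assume that $\int v>0$ and $\int fM_\mu v<\infty$. Then $w$ is a weight with $\Vert w\Vert_{A_1}\le2K$, and
$$
\lambda_g^u(1)\le w(\{g>1\})\lesssim\int_{\mathbb R^n}fw\,dx\le2\int_{\mathbb R^n}f\,M_\mu v\,dx.\qedhere
$$
\end{proof}

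\section{Applications}\label{S:appl}

We now obtain the full range of exponents \cite[Corollary 3.2]{CST}, still using nothing beyond \eqref{HL}.

\begin{theorem}\label{all}
If $f$ and $g$ satisfy \eqref{hyp} with $1<p_0<\infty$, then \eqref{goal} holds for all $s>1$, $0<\mu<1$, $y>0$ and all locally integrable $u\ge0$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} covers $s\le p_0$, so let $t=p_0/s<1$. Choose $\gamma>1$ so close to $1$ that $\nu=t\mu+(1-t)\gamma<1$. H\"older's inequality on each cube, and \eqref{HL} with $r=\gamma$, give for every $v\ge0$
$$
M_\nu v\le(M_\mu v)^t(M_\gamma v)^{1-t},\qquad\int_{\mathbb R^n}M_\gamma v\,dx\le B_\gamma^\gamma\int_{\mathbb R^n}v\,dx.
$$
Take $y=1$, and let $v$ be the restriction of $u$ to $\{g>1,\ Mf\le1\}\cap\{|x|<N\}$. Then $\int v<\infty$ and $\lambda^v_{Mf}(1)=0$. We apply Theorem~\ref{main} to $v$, with $\alpha=0$ and with $\nu$ in place of $\mu$, and use H\"older's inequality again:
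$$
\int_{\mathbb R^n}v\,dx\lesssim\int_{\mathbb R^n}f^{p_0}M_\nu v\,dx\lesssim\bigg(\int_{\mathbb R^n}f^sM_\mu v\,dx\bigg)^t\bigg(\int_{\mathbb R^n}v\,dx\bigg)^{1-t}.
$$
Hence $\int v\lesssim\int f^sM_\mu(u\chi_{\{g>1\}})$. Letting $N\to\infty$ completes the proof.
\end{proof}

For the last result we quote the Fefferman--Stein inequality \cite{FS}: for $1<s<\infty$ and every locally integrable $v\ge0$,
\begin{equation}\label{FS}
\int_{\mathbb R^n}(Mf)^s\,v\,dx\le C_{n,s}\int_{\mathbb R^n}f^s\,Mv\,dx.
\end{equation}
It shows that the first term in \eqref{goal} is unnecessary.

\begin{corollary}\label{one}
Under the hypotheses of Theorem~\ref{all},
$$
\lambda_g^u(y)\lesssim\frac1{y^s}\int_{\mathbb R^n}f^s\,M_\mu(u\chi_{\{g>y\}})\,dx.
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{all} to $v=u\chi_{\{g>y\}}$ in place of $u$. This changes neither the left-hand side of \eqref{goal} nor the integral. By Chebyshev's inequality, \eqref{FS} and $Mv\le M_\mu v$, the remaining term satisfies $\lambda^v_{Mf}(y)\lesssim y^{-s}\int f^sM_\mu v$.
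\end{proof}

\begin{remark}
We do not claim Corollary~\ref{one} as a new inequality. It also follows by extrapolating \eqref{hyp} to the exponent $s$ and using the weight $M_\mu(u\chi_{\{g>y\}})$, which belongs to $A_1$ by \cite{CR}. The proof above uses neither of these two theorems.
\end{remark}

\end{document}
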